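# A Direct Proof of the Stability Theorems for Spaces of Rational Curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In a compact Kähler manifold $X$, a holomorphic sphere has the least energy in its homotopy class. Although Morse theory does not apply to the energy, it suggests that these minima should carry more and more of the topology of $\Omega^2X$ as the degree grows. Segal [Se1] proved this for $\mathbb P^n$. Versions for Grassmannians, flag manifolds and toric varieties followed [Ki, Gu1, MM, BHMM, Gu2]. Boyer, Hurtubise and Milgram [BHM] then covered all of these targets by one hypothesis, the existence of a free open orbit of a solvable group.

Their proof has three parts. They stratify the space of holomorphic maps by labelled configuration spaces and show, by a spectral sequence, that its homology stabilizes. They identify the limit by appealing to an argument of Gravesen [Gra]. To reach homotopy groups, they then study the homology of abelian covers of the strata. The purpose of this paper is to give a short proof that works with homotopy from the start.

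Throughout, $X$ is a compact connected complex manifold on which a connected complex solvable Lie group $S$ acts holomorphically, with an open orbit $N$ on which the action is free. The complement $X_\infty=X\setminus N$ is a hypersurface, with irreducible components $X_1,\dots,X_\kappa$. We fix a base point $*\in N$. The *multi-degree* $\mathbf k=(k_1,\dots,k_\kappa)$ of a map $S^2\to X$ lists its intersection numbers with the $X_\alpha$, and $l(\mathbf k)=\min k_\alpha$. Let
$$\iota_{\mathbf k}:\operatorname{Hol}_{\mathbf k}(\mathbb P^1,X)^*\longrightarrow\Omega^2_{\mathbf k}X$$
be the inclusion of the based holomorphic maps of multi-degree $\mathbf k$ into the continuous ones.

**Theorem A** [Homology Stability]. *There is a constant $c_0=c_0(X)>0$ such that, for every multi-degree $\mathbf k$, the map $\iota_{\mathbf k}$ is an isomorphism on $H_t(-;\mathbb Z)$ for $t\le c_0l(\mathbf k)-1$.*

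**Theorem B** [Homotopy Stability]. *With the same constant, $\iota_{\mathbf k}$ is $\lfloor c_0l(\mathbf k)\rfloor$-connected whenever $l(\mathbf k)\ge1$. In particular, it is an isomorphism on $\pi_t$ for $t\le c_0l(\mathbf k)-1$.*

These contain Theorems A and B of [BHM]. There $X$ is assumed Kähler, and the homotopy range is $c_0l(\mathbf k)-\operatorname{rank}\pi_3(X)-2$. Our constant, defined in §3, is at least $1/\mu$, where $\mu$ is the largest multiplicity of a point of $X_\infty$. It equals $1$ if $X_\infty$ has normal crossings, which recovers the value found in [BHM]. Better ranges are known for special targets [Se1, KY].

We work with continuous maps that are holomorphic near their poles, that is, near the points sent to $X_\infty$. In a generic family with few parameters and many poles, each member has a simple pole that can be pulled away to the right. This pole cannot be chosen continuously. We therefore pull several at once and let them collide at a fixed point. After that it no longer matters which of them arrived, and one can be split off. This proves homotopy stability (§4), and homotopy stability makes it easy to identify the limit (§5). No deformation theory, spectral sequences or covering spaces are needed, and Gravesen's theorem is not assumed. Beyond textbook facts, we quote only the real analytic embedding theorem and a general principle about open covers, stated in §2 and §5.

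Several ingredients have earlier sources. Proposition 2.2 is a Dolbeault form of the principal parts argument of [Gra, BHM]. Jet estimates like Lemma 3.1 appear in [BHMM], where they are proved by blowing up. Colliding poles are used in [BHMM, BHM] to show that the fundamental group is abelian. Das and Tosteson [DT] use a related notion of positive map. Pulling particles along arcs is familiar from configuration spaces [RW], and gathering them at a point from symmetric products [DTh]. Section 5 is a version of the scanning argument of [Mc, Se1, Gra], organized by walls as in [GR]. The limit alone has also been studied by other methods, in [CJS] and recently for all smooth projective rationally connected varieties by Beraldo [Be]. Those theorems give no range, and we do not use them.

## §2. Positive Maps

### *(i) Conventions*

Wedging the vector fields given by a basis of the Lie algebra $\mathfrak s$ of $S$ yields a holomorphic section of $\det TX$ that is non-zero exactly on the open orbits. Its non-vanishing locus is connected, and so equals $N$. Thus $X_\infty$ is a hypersurface, which we take to be reduced. We identify $N$ with $S$, so that $*=1$.

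By the theorem of Morrey and Grauert [Mo, Grt], a compact real analytic manifold embeds analytically in a Euclidean space. We fix such an embedding of $X$. The nearest point projection $\varpi$ is then a real analytic retraction of a neighbourhood onto $X$.

We write $z=x+iy$. The letter $K$ denotes a closed ball of dimension $m\ge0$, and $L$ its boundary. A *lifting problem* for a map $\phi:Y\to Z$ is a pair $F:K\to Z$, $f:L\to Y$ with $F|_L=\phi f$. A *solution* is an extension $f':K\to Y$ of $f$ with $\phi f'\simeq F$ rel $L$. The map $\phi$ is $q$-connected exactly when all problems with $m\le q$ have solutions. By homotopy extension, solvability is unchanged when the triple $(\phi,F,f)$ is deformed through lifting problems.

**Definition 2.1.** *The poles of a continuous map $f$ from a region of $\mathbb P^1$ to $X$ are the points of $f^{-1}(X_\infty)$. We call $f$ positive if it is holomorphic at the interior points of the region in some neighbourhood of its poles.*

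Maps on $\mathbb P^1$ will always satisfy $f(\infty)=*$. Maps on a vertical strip $a\le x\le b$ will always equal $*$ for large $|y|$. Likewise, loops are functions of $y\in\mathbb R$ equal to $*$ for large $|y|$. With these conditions, the identity theorem shows that the interior poles of a positive map are isolated. Each has an intersection multiplicity with $X_\infty$ and with each $X_\alpha$. A pole is *simple* if its multiplicity with $X_\infty$ is one, and is an *$\alpha$-pole* if it maps to $X_\alpha$.

A space of positive maps is topologized as the direct limit over $j$ of the following subspaces, each with the uniform topology: the maps that are holomorphic wherever their distance from $X_\infty$ is less than $1/j$ and, on a strip, equal $*$ for $|y|\ge j$. Each subspace is closed in the next, so compact sets lie in one of them. A map from $K$ is therefore a continuous family $F_t(z)$ that is holomorphic in $z$ on a neighbourhood of its poles in $(t,z)$-space, with a uniform bound on $|y|$ in the base condition. For loops and continuous maps on strips we keep only the condition on $|y|$. All deformations below are to be applied to such compact families.

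### *(ii) Comparison with holomorphic maps*

Let $\mathcal P$ be the space of positive maps $\mathbb P^1\to X$. The next proof is the only place where solvability is used.

**Proposition 2.2.** *The inclusion $\operatorname{Hol}(\mathbb P^1,X)^*\to\mathcal P$ is a weak equivalence.*

*Proof.* We first solve
$$\bar\partial g\cdot g^{-1}=A,\qquad g(\infty)=1,$$
for $g:\mathbb P^1\to S$, given a smooth $\mathfrak s$-valued $(0,1)$-form $A$. Choose subalgebras $\mathfrak s=\mathfrak s_0\supset\mathfrak s_1\supset\dots\supset0$, each an ideal of codimension one in its predecessor, and elements $\xi_j\in\mathfrak s_j\setminus\mathfrak s_{j+1}$. If $A$ has values in $\mathfrak s_j$, write $A=a\xi_j+A'$ with $A'$ in $\mathfrak s_{j+1}$. Since $H^1(\mathbb P^1,\mathcal O)=0$, there is a unique function $v$ with $\bar\partial v=a$ and $v(\infty)=0$. Substituting $g=\exp(v\xi_j)g'$ gives the same equation for $g'$, with right side $\operatorname{Ad}(\exp(-v\xi_j))A'$ in $\mathfrak s_{j+1}$. Induction produces a solution $g(A)$, continuous in $A$, with $g(0)=1$.

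Now let $F:K\to\mathcal P$ be holomorphic over $L$. After a homotopy rel $L$, it is holomorphic over a collar of $L$. By approximating in Euclidean space and applying $\varpi$, we may also assume that $F$ is a continuous family of smooth maps. This requires no change near the poles or over $L$, and a small change elsewhere creates no poles.

The form $A_t=\bar\partial F_t\cdot F_t^{-1}$ is defined off the poles and vanishes near them, so it extends by zero. Hence $g(sA_t)$ is holomorphic near the poles, and
$$g(sA_t)^{-1}\cdot F_t,\qquad 0\le s\le1,$$
is a homotopy through positive maps. It is stationary over $L$, and at $s=1$ it is holomorphic everywhere. ∎

If $X_\infty$ is empty, this already shows that all of $\Omega^2X$ is weakly equivalent to the space of holomorphic maps. We assume from now on that it is not empty.

### *(iii) Blocks*

**Definition 2.3.** *A block is a positive map on a strip $a\le x\le b$, $a<b$, with no poles on the two edges. Horizontal translates are identified. For $\omega,\omega'\in\Omega N$, we let $M(\omega,\omega')$ be the space of blocks, of any width, with left edge $\omega$ and right edge $\omega'$.*

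In a family the width may vary continuously. A block has finitely many poles. Adding their multiplicities gives a locally constant vector $\mathbf k\in\mathbb Z_{\ge0}^\kappa$, and we write $M_{\mathbf k}(\omega,\omega')$ for the corresponding subspace. Blocks $f$ and $\beta$ with a common edge can be glued side by side to form a block $f\beta$. To *widen* a block is to glue on a block independent of $x$. Let $M=M(*,*)$, and let $M^c$ be the analogous space of continuous maps.

**Lemma 2.4.**

(a) *Gluing on a block without poles is a weak equivalence.*

(b) *Any deformation in $\Omega N$ of the right edges of a family of blocks extends to the family, keeping the widths and left edges fixed.*

(c) *Placing the right edge at $x=0$ and extending by $*$ gives weak equivalences $M\to\mathcal P$ and $M^c\to\Omega^2X$.*

*Proof.* (a) Widening is homotopic to the identity. A block without poles is a path in $\Omega N$, and the reversed path gives a homotopy inverse.

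(b) If $\omega_{t,s}$ is the deformation, multiply $F_t(x+iy)$ on the left by $\omega_{t,s\rho(x)}(y)\,\omega_{t,0}(y)^{-1}$. Here $\rho$ is a cutoff equal to $1$ on the right edge and supported in a thin collar without poles.

(c) A family in $\mathcal P$ has no poles in some disc about $\infty$. Within this disc, gradually collapse a smaller disc to $\infty$. The family is then constant outside a bounded set, which we translate into $x<0$. Both deformations take blocks to blocks, after widening, and the admissible widths form a convex set. The continuous case is the same. ∎

## §3. General Position

### *(i) The constant $c_0$*

In the manifold of $r$-jets of holomorphic germs $(\mathbb C,0)\to X$, let $Z_r$ be the analytic set of jets meeting $X_\infty$ with multiplicity at least $r$. Let $d_r$ be its complex codimension, and put
$$c_0=\inf_{r\ge1}\,d_r/r.$$

**Lemma 3.1.** *We have $d_1=1$, $d_r\ge2$ for $r\ge2$, and $d_r\ge r/\mu$. Hence $1/\mu\le c_0\le1$. If $X_\infty$ has normal crossings, then $c_0=1$.*

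*Proof.* Clearly $d_1=1$. A jet in $Z_r$, $r\ge2$, is either centred in the singular set of $X_\infty$ or tangent to its smooth part. Each condition has codimension at least two.

In suitable local coordinates $(\zeta_1,\zeta')$, the equation of $X_\infty$ is a Weierstrass polynomial in $\zeta_1$ of degree $d\le\mu$. Fix the jet of $\zeta'(z)$, represented by a polynomial. The equation then factors as $\prod_{j=1}^d(\zeta_1-a_j(z))$ with Puiseux series $a_j$. If the product vanishes to order at least $r$ along $\zeta_1(z)$, one factor vanishes to order at least $r/d$. This leaves at most $d$ possibilities for the first $\lceil r/d\rceil$ coefficients of $\zeta_1(z)$, so $d_r\ge r/\mu$.

Finally, if the equation is $\zeta_1\cdots\zeta_d=0$, then $Z_r$ is locally a union of linear subspaces of codimension $r$. ∎

For projective $X$, Mustață's formula [Mu] identifies $c_0$ with the log canonical threshold of $(X,X_\infty)$. We shall not need this.

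### *(ii) Exposed poles*

Fix $\alpha$. The manifold $X_\alpha^\circ=X_\alpha\setminus\operatorname{Sing}X_\infty$ is connected. Choose coordinate balls $U_1,U_2,\dots$ in $X$, centred on $X_\alpha^\circ$, in each of which $X_\infty=\{\zeta_1=0\}$. Choose them together with relatively compact open balls $V_j\subset U_j\cap X_\alpha$ that cover $X_\alpha^\circ$.

**Definition 3.2.** *A simple $\alpha$-pole $z_0$ of a block $f$ is exposed if*

(a) *the ray $z_0+\mathbb R_{>0}$ contains no pole;*

(b) *for the least $j$ with $f(z_0)\in\overline V_j$, we have $f(z_0)\in V_j$, and in the chart $U_j$ the derivative $(\zeta_1\circ f)'(z_0)$ is not a negative real number.*

These conditions are open, and the index $j$ of an exposed pole is locally constant in families.

**Proposition 3.3.**

(a) *Let $F:K\to M_{\mathbf k}(\omega,\omega')$, with $m<c_0k_\alpha$. If $F_t$ has an exposed pole for each $t\in L$, then $F$ is homotopic rel $L$ to a family in which every member has one.*

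(b) *Any block can be deformed, with fixed edges, to one whose poles are simple and have distinct real parts.*

*Proof.* We begin with a count. To a block with poles $z_1,\dots,z_q$ of multiplicities $r_1,\dots,r_q$, associate the points $z_i$ and its $r_i$-jets at them. Here $\sum r_i=|\mathbf k|:=k_1+\dots+k_\kappa$, so there are finitely many patterns $(r_i)$. The $i$-th jet lies in $Z_{r_i}$, which has real codimension $2d_{r_i}$.

If no pole is exposed, each simple $\alpha$-pole $z_i$ satisfies one more real condition. Either its jet violates 3.2(b), or $\operatorname{Im}z_i=\operatorname{Im}z_{i'}$ for some pole $z_{i'}$ further right. Equations of the second kind are independent, as one sees by ordering the poles by real part. For $r\ge2$, Lemma 3.1 gives $2d_r-2\ge d_r\ge c_0r$. So the data of blocks without an exposed pole lie in a countable union $\Sigma$ of submanifolds of real codimension at least
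$$2q+\#\{\text{simple }\alpha\text{-poles}\}+\sum_{r_i\ge2}(2d_{r_i}-2)\ \ge\ 2q+c_0k_\alpha\ >\ 2q+m.$$

Now cover the compact set of parameters without an exposed pole by the interiors of finitely many small closed cubes in $K\setminus L$. Take each cube so small that, for $t$ near it, the poles of $F_t$ lie inside fixed disjoint closed discs in the open strip, each mapped into a coordinate chart. This property survives small perturbations. So does the existence of exposed poles over a compact set of parameters, provided the perturbations stay holomorphic on a fixed neighbourhood of the poles. It is therefore enough to treat one cube at a time, by an arbitrarily small perturbation of this kind.

Working in the charts, let $F'$ be a smoothing of $F$ by convolution in $t$. Let $Q$ consist of one vector-valued polynomial in $z$ of degree at most $2|\mathbf k|$ for each disc. There is a neighbourhood $W$ of the poles of $F$ such that, for $F'$ close to $F$ and $Q$ small, $F'+Q$ has all its poles in $W$ and is smooth in $(t,z)$ and holomorphic in $z$ there. By Hermite interpolation, the map
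$$(t,z_1,\dots,z_q,Q)\longmapsto\big(z_i,\ r_i\text{-jet of }F'_t+Q\text{ at }z_i\big)_{i=1}^q$$
is a submersion where the $z_i$ are distinct and $(t,z_i)\in W$. The preimage of $\Sigma$ thus has smaller dimension than the space of $Q$'s. For almost every small $Q$, the family $F'+Q$ avoids $\Sigma$.

Join $F$ linearly to $F'+Q$ using a cutoff supported near the cube and inside the discs. Take the cutoff independent of $z$ on $W$, and equal to $1$ on the part of $W$ over the cube. This is the required homotopy through blocks, and (a) follows.

For (b), use the same perturbation with $m=0$. A multiple pole, or two poles with the same real part, makes the codimension exceed $2q$. ∎

## §4. Homotopy Stabilization

**Proposition 4.1.** *Let $\beta\in M(\omega,\omega')$ have just one pole, a simple $\alpha$-pole, and let $\mathbf e_\alpha$ be the $\alpha$-th unit vector. For all $\omega_0$ and $\mathbf k\ge0$, the map*
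$$M_{\mathbf k}(\omega_0,\omega)\longrightarrow M_{\mathbf k+\mathbf e_\alpha}(\omega_0,\omega'),\qquad f\longmapsto f\beta,$$
*is $\lfloor c_0k_\alpha\rfloor$-connected.*

The proof occupies (i)–(iv).

### *(i) Weighting the exposed poles*

After widening $\beta$ and making a substitution $z\mapsto az+b$, $a>0$, in all blocks, we may assume that $\beta$ is defined on $|x|\le1$ and has its pole at $0$. Let $\tau:\mathbb C\to X$ be the extension of $\beta$ that is independent of $x$ on either side of this strip. If a continuous complex function $u$ is holomorphic near its zeros, then $\tau\circ u$ is positive, and its poles are the zeros of $u$. Choose the first chart in §3(ii) so that $\tau(z)=(z,0,\dots,0)$ near $0$ and $\tau(0)\in V_1$.

Let $(F,f)$ be a lifting problem with $m\le c_0k_\alpha$, and place the right edge of each $F_t$ at $x=1$. For $t\in L$, the point $0$ is an exposed pole of $F_t=f_t\beta$. Since $m<c_0(k_\alpha+1)$, Proposition 3.3 lets us assume that every $F_t$ has an exposed pole. Extend each $F_t$ by $\tau$ over $x\ge1$, and move its right edge out to $x=7$. Nothing will be changed in $x\ge7$.

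Let $G$ be the space of pairs $p=(t,z_p)$, where $z_p=x_p+iy_p$ is an exposed pole of $F_t$. The projection $G\to K$ is a surjective local homeomorphism. Taking the maximum of bump functions on finitely many local sections gives a continuous, compactly supported *weight* $\nu:G\to[0,3]$ such that

- over every $t$, some pole has weight $3$;
- over $t\in L$, the pole $0$ has weight $3$ and all others have weight $0$.

For the second property, use only sections that either pass through the pole $0$ over $L$ or are defined away from $L$.

From now on $p$ ranges over the support of $\nu$. Put
$$\Pi_p=\{x\ge x_p-\delta,\ |y-y_p|\le\delta\},$$
and define $\Pi'_p$ in the same way with $\delta/2$. By compactness we can choose $0<\delta<1$ so that $x_p+\delta<1$, so that $\Pi_p$ misses the other poles and the left edge of $F_t$, and so that the $\Pi_p$ over a given $t$ are disjoint. For the last point, distinct exposed poles have distinct heights, and the pairs of distinct points of $\operatorname{supp}\nu$ in a common fibre form a compact set.

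### *(ii) Straightening along the rays*

Let $\psi(x)$ be a cutoff equal to $1$ for $x\le1$ and to $0$ for $x\ge2$, and put $u_p(z)=z-\psi(x)z_p$. Its only zero is $z_p$, since its real part is positive for $x\ge1$.

We construct, continuously in $p$, a path of positive maps on $\Pi_p$ from $F_t$ to $\tau\circ u_p$. Each map will have $z_p$ as its only pole, and the path will be stationary on $x\ge2$. Note that any path $h_s$ with a single fixed pole can be *cut off*: if $\rho$ takes values in $[0,1]$ and is constant near the pole, then $h_{s\rho(z)}(z)$ is another such path, stationary where $\rho=0$.

First consider the germ $z\mapsto F_t(z_p+z)$. By 3.2(b), linear interpolation in $U_j$ joins it, through germs with a simple pole at $0$, to the standard germ $(z,0,\dots,0)$ of that chart. For each $j$, fix a further path of such germs from the standard germ to $\tau$, constant if $j=1$. These paths exist because $X_\alpha^\circ$ is connected and, when two charts overlap on it, a transverse germ in the overlap can be joined linearly to both standard germs after a rotation of $z$. By compactness, all the germs used are defined, with no other pole, on one small disc. Cutting off inside this disc deforms $F_t|_{\Pi_p}$ to a map equal to $\tau(z-z_p)$ near $z_p$.

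Since $N=S$, the new map is $g_p\cdot(\tau\circ u_p)$, where $g_p:\Pi_p\to S$ is continuous and equals $1$ both on a disc of uniform radius about $z_p$ and on $x\ge2$. Let $b_p:\Pi_p\to\Pi_p$ be the identity outside this disc, and inside it collapse a smaller disc radially to $z_p$. Then $g_p\circ b_p=g_p$, and we continue with the path
$$g_p(b_p(z)+s)\cdot\tau(u_p(z)),\qquad s\ge0.$$
The first factor is constant near $z_p$, so these maps are positive. It equals $1$ on $x\ge2$, and everywhere once $s$ is large. This completes the path. For the pole $0$ over $t\in L$, the whole path is constant.

Apply these paths to $F$ simultaneously, cutting off the $p$-th by $\min(\nu(p),1)$ times a function equal to $1$ on $\Pi'_p$ and to $0$ on $\partial\Pi_p$. Nothing changes over $L$. Afterwards $F=\tau\circ u$ on the closed set $O\subset K\times\mathbb C$ with fibres
$$O_t=\{x\ge2\}\ \cup\bigcup_{\nu(p)\ge1}\Pi'_p,$$
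where $u=z$ on the half-plane and $u=u_p$ on $\Pi'_p$. Here and below, unions, products and sums run over the $p$ above $t$. It remains only to deform the scalar function $u$.

### *(iii) Gathering the poles*

On $O$ define
$$w_0=\prod_p(z-z_p)^{\min(\nu(p),1)}.$$
Fractional powers are taken with the principal branch. Their cuts run to the left from poles of weight less than $1$, and so miss $O_t$. Thus $w_0$ is continuous on $O$, holomorphic in $z$, and has the same simple zeros as $u$. The quotient $w_0/u$ has a continuous logarithm: use principal logarithms of the factors on $x\ge2$, and continue along each half-strip.

For $\nu(p)\ge2$, let $\Gamma_p$ be the broken line from $z_p$ to $3+iy_p$ to $3$. For $0\le s\le1$, define $w_s$ by moving the zero $z_p$ in the product the fraction $s(\nu(p)-2)$ of the way along $\Gamma_p$. Some pole has weight $3$, so $w_1$ vanishes at $z=3$ *for every $t$*. We can therefore continue with
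$$w_s=w_1\cdot\frac{z-3s}{z-3},\qquad 1\le s\le2,$$
which carries exactly one zero from $3$ to $6$. By Cauchy's formula, this is continuous in $t$. All the motion takes place in the compact set $C\subset O$ whose fibres are $[3,6]\cup\bigcup_{\nu(p)\ge2}\Gamma_p$.

To insert this motion into $F$, choose a continuous, compactly supported $\chi:K\times\mathbb C\to[0,1]$ such that

1. $\chi=1$ near $C$, and $\chi=0$ outside $O$ and on $x\ge7$;
2. $\chi$ is independent of $z$ near each zero of $u$;
3. $\chi$ is independent of $t$ on $x\ge4$, and also over $L$.

For instance, take the maximum of $\chi_0(z)$ and the functions $\lambda(\nu(p))\chi_p(z)$, chosen as follows. The bump $\chi_0$ is supported in $2<x<7$ and equals $1$ near a sufficiently tall rectangle with $3\le x\le6$. The bump $\chi_p$ depends only on $z_p$, is supported in $\Pi'_p\cap\{x<4\}$, and equals $1$ near the segment $[z_p,3+iy_p]$. The function $\lambda$ is $0$ on $[0,1]$ and $1$ on $[3/2,3]$.

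Now deform $u$ along the two consecutive paths
$$u\cdot(w_0/u)^{s\chi}\quad(0\le s\le1),\qquad\qquad u\cdot(w_s/u)^{\chi}\quad(0\le s\le2).$$
Near $C$ the second expression means $w_s$. Off $C$, the quotient $w_s/u$ is continuous and never zero, and its logarithm is continued from $s=0$.

These functions are holomorphic near their zeros. Near the moving zeros they equal $w_s$. Near the stationary ones, $u$ and the logarithm are holomorphic and property 2 applies. They also equal $u$ wherever $\chi=0$. Composing with $\tau$, and leaving $F$ unchanged outside $O$, therefore gives a homotopy through blocks.

### *(iv) Splitting off a block*

Let $z'_p$ be the position of $z_p$ in $w_1$. On $x\ge4$ we have $w_2=(z-6)e^{v_t}$, where, with principal logarithms,
$$v_t=\sum_p\min(\nu(p),1)\log(z-z'_p)-\log(z-3).$$
By property 3, the function reached in (iii) has the form $u^0e^{\chi v_t}$ on $x\ge4$, where $u^0$ is independent of $t$ and vanishes only at $6$. Also $v_t=0$ for $t\in L$. Multiply by $e^{-s\rho(x)\chi v_t}$, $0\le s\le1$, where $\rho=0$ for $x\le4$ and $\rho=1$ for $x\ge5$. This factor is holomorphic near $6$. At the end, the part of $F_t$ in $5\le x\le7$ is a block $\beta'$ independent of $t$, so that
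$$F_t=f'_t\beta'$$
for a family of blocks $f'_t$ of degree $\mathbf k$.

Over $L$, the entire deformation has the form $f_t\beta_s$. Here $\beta_s$ is the path in $M(\omega,\omega')$ obtained by applying the construction to $\beta$ alone, with weight $3$, and it does not depend on $t$. It runs from $\beta$ to $\epsilon\beta'$, where $\epsilon$ has no poles. In particular $f'_t=f_t\epsilon$ for $t\in L$.

We have thus deformed our lifting problem to the problem $(f'\beta',f)$ for the map that glues on $\epsilon\beta'$. By Lemma 2.4(a), the problem $(f',f)$ for gluing on $\epsilon$ has a solution, and this solves $(f'\beta',f)$ as well. Proposition 4.1 is proved. ∎

**Theorem 4.2.** *Let $\beta\in M_{\mathbf j}(\omega,\omega')$ be any block, and let $\mathbf k\ge0$. Gluing on $\beta$ is a $\lfloor c_0l(\mathbf k)\rfloor$-connected map $M_{\mathbf k}(\omega_0,\omega)\to M_{\mathbf k+\mathbf j}(\omega_0,\omega')$. The same holds for gluing on the left.*

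*Proof.* If $\beta$ has no poles, use Lemma 2.4(a). Otherwise Proposition 3.3(b) deforms it to a product of blocks with one simple pole each, and Proposition 4.1 applies to each factor. The substitution $z\mapsto-z$ exchanges left and right. ∎

## §5. The Stable Limit

### *(i) Positive maps on a strip*

Let $B$ be the space of positive maps on $|x|\le1$, with poles on the edges now allowed. Let $B^c$ be the corresponding space of continuous maps.

**Lemma 5.1.** *The inclusion $B\to B^c$ is a weak equivalence.*

*Proof.* Restriction to the imaginary axis is an equivalence $B^c\to\Omega X$, so consider a lifting problem $(\omega,f)$ for $B\to\Omega X$. We may assume that the lift $f$ is given over a closed collar $L'$ of $L$. Choose $H$ so that $\omega$ and $f$ equal $*$ for $|y|\ge H$. In the ambient Euclidean space, approximate $\omega$ on $K\times[-H-1,H+1]$ by a polynomial $Q(t,y)$, and put
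$$\omega'=\varpi\big((1-\rho)\omega+\rho Q\big),\qquad\rho=\rho_1(t)\rho_2(y).$$
Here $\rho_1$ is $0$ on $L$ and $1$ near the closure of $K\setminus L'$, while $\rho_2$ is $1$ for $|y|\le H$ and $0$ for $|y|\ge H+1$. If the approximation is close, then $\omega'\simeq\omega$ rel $L$.

Moreover, near any point where $\omega'$ meets $X_\infty$ we have $\rho_2=1$, and either $\rho_1=1$ or $\omega$ is the restriction of a holomorphic part of $f$. Since the embedding and $\varpi$ are real analytic, $iy\mapsto\omega'_t(y)$ extends holomorphically near such a point, continuously in $t$. By uniqueness of continuation, these extensions agree with each other, and with $f$ over $L$, on a closed neighbourhood $W$ of all such points.

We now have compatible maps on $W$, on $K\times i\mathbb R$, over $L$, and (the constant map) on $|y|\ge H+1$. Tietze's theorem and $\varpi$ extend them to a neighbourhood of the union of these sets. This gives a family $F_t$ on some strip $|x|\le\delta$. For small $\delta$, all its poles lie in the interior of $W$, so it is positive. Then $F_t(\delta z)$ solves the problem $(\omega'_t(\delta y),f_t(\delta z))$. Letting the scale factor run from $\delta$ to $1$ deforms this problem to $(\omega',f)$. ∎

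### *(ii) The telescope*

Fix the multi-degree $\mathbf k$ of a map $S^2\to X$, with $l(\mathbf k)\ge1$.

**Lemma 5.2.** *There is a block $\gamma\in M_{\mathbf k}(*,*)$.*

*Proof.* Since $X_\alpha^\circ$ is connected, the boundaries of small holomorphic discs transverse to it all have the same class $\theta_\alpha\in H_1(N)$. A sphere of multi-degree $\mathbf k$, made transverse to $X_\infty$, shows that $\sum k_\alpha\theta_\alpha=0$. Inside a square, place $k_\alpha$ such discs for each $\alpha$, all disjoint, and send the outside of the square to $*$. The map extends over the remainder with values in $N$, because $N$ is a group and so $\pi_1(N)=H_1(N)$. ∎

A hat will denote the mapping telescope of the operation $f\mapsto\gamma f$. Thus $\widehat M(*,\omega)$ is the disjoint union, over $\mathbf j\in\mathbb Z^\kappa$, of the telescopes of the sequences $M_{\mathbf j+n\mathbf k}(*,\omega)$, $n\ge0$. Gluing on the right commutes with this operation, and $l(\mathbf j+n\mathbf k)\to\infty$. Theorem 4.2 therefore gives:

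**Corollary 5.3.** *Gluing on any block $\beta\in M(\omega,\omega')$ is a weak equivalence $\widehat M(*,\omega)\to\widehat M(*,\omega')$.*

We shall combine this with the following standard principle.

> Let $E\to B$ be a map and $\{B_a\}$ an open cover of $B$. For a finite non-empty index set $J$, let $B_J=\bigcap_{a\in J}B_a$, with preimage $E_J$. Suppose that whenever $J\subset J'$, the homotopy fibres of $E_{J'}\to B_{J'}$ map by weak equivalences to those of $E_J\to B_J$. Then they all map by weak equivalences to the homotopy fibres of $E\to B$.

Indeed, the homotopy colimit of the Čech nerve of an open cover is weakly equivalent to the space covered [DI, Theorem 1.1]. Also, a map of semi-simplicial spaces whose face squares are homotopy cartesian has the same homotopy fibres after realization as in degree zero ([Se2, Proposition 1.6], [ER, §2]).

**Proposition 5.4.** *The inclusion $\widehat M\to\widehat M^c$ is a weak equivalence.*

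*Proof.* Let $E$ be the space of positive maps on strips $a\le x\le1$, with $a<-1$ variable, that equal $*$ on the left edge. Let $E^c$ be its continuous analogue. Both are weakly contractible, since translating a family to the right and filling in with $*$ makes it constant. Hence $\widehat E$ and $\widehat E^c$ are weakly contractible too. Restriction to $|x|\le1$ gives a diagram
$$\begin{array}{ccccc}
\widehat M&\longrightarrow&\widehat E&\longrightarrow&B\\
\downarrow&&\downarrow&&\downarrow\\
\widehat M^c&\longrightarrow&\widehat E^c&\longrightarrow&B^c
\end{array}$$
whose left column consists of the fibres over the constant map. The map $E^c\to B^c$ is a Serre fibration, and homotopy fibres commute with telescopes, so the lower row is a homotopy fibre sequence. By Lemma 5.1, it is enough to show the same for the upper row.

For $-1<a<1$, let $B_a\subset B$ be the open set of maps with no pole on the line $x=a$. These sets cover $B$, because a positive map has only countably many interior poles. Let $J$ be a finite set of indices with least element $a$. Let $B_J^+$ be the space of positive maps on $a\le x\le1$ with no poles on the lines given by $J$. The restriction $B_J\to B_J^+$ is a weak equivalence, since the deformation
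$$f(\min(x+s,a)+iy),\qquad x\le a,\quad 0\le s\le2,$$
pushes everything to the left of $x=a$ off the strip.

By Lemma 2.4(b), $E_J\to B_J^+$ is a Serre fibration. Its fibre over $f$ is $M(*,f|_{x=a})$, apart from a lower bound on the width, which widening shows to be immaterial. So the homotopy fibre of $\widehat E_J\to B_J$ at $f$ is $\widehat M(*,f|_{x=a})$. If $J'\supset J$ has least element $a'$, the induced map of homotopy fibres glues on the block $f|_{a'\le x\le a}$, or is the identity if $a'=a$. It is a weak equivalence by Corollary 5.3. The principle above, applied at the constant map, now shows that $\widehat M$ maps by a weak equivalence to the homotopy fibre of $\widehat E\to B$. ∎

### *(iii) Proof of Theorems A and B*

Let $l(\mathbf k)\ge1$, and consider the commutative square
$$\begin{array}{ccc}
M_{\mathbf k}&\longrightarrow&\operatorname{tel}\,(M_{\mathbf k}\to M_{2\mathbf k}\to\cdots)\\
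\downarrow&&\downarrow\\
M^c_{\mathbf k}&\longrightarrow&\operatorname{tel}\,(M^c_{\mathbf k}\to M^c_{2\mathbf k}\to\cdots).
\end{array}$$
The top map is $\lfloor c_0l(\mathbf k)\rfloor$-connected by Theorem 4.2. The right map is a weak equivalence by Proposition 5.4. So is the bottom map, because among continuous maps the mirror image of $\gamma$ is a homotopy inverse to $\gamma$. Hence the left map is $\lfloor c_0l(\mathbf k)\rfloor$-connected. By Lemma 2.4(c) the same is true of $\mathcal P_{\mathbf k}\to\Omega^2_{\mathbf k}X$, and by Proposition 2.2 it is true of $\iota_{\mathbf k}$. This is Theorem B.

A $q$-connected map is an isomorphism on integral homology below dimension $q$. This gives Theorem A for $l(\mathbf k)\ge1$, and for $l(\mathbf k)\le0$ its range is empty. ∎

**Remark 5.5.** Our indexing agrees with that of [BHM]. First, $M_{\mathbf 0}\simeq\Omega^2S$ is connected, so Theorem 4.2 and Theorem B show that $\Omega^2_{\mathbf k}X$ is a single component when $l(\mathbf k)\ge1$. Second, for Kähler $X$ the multi-degree in [BHM] is measured in the Albanese fibre $Y$ through $*$. Here $X=S\times_{S_0}Y$, and the stabilizer $S_0\cong N\cap Y$ is connected. It therefore preserves each component of $Y\setminus N$, so these components are exactly the $X_\alpha\cap Y$.
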